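\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title{Quaternionic toric manifolds and $\SO(3)$-bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the closed $4m$-manifolds with a locally standard action of $\Sp(1)^m$, up to equivariant diffeomorphism and up to equivariant homeomorphism. Every effective action on a closed spin $4m$-manifold without odd cohomology is shown to be of this kind. Besides the orbit space and its isotropy data there is one further invariant: an $\SO(3)$-bundle on a branched cover of the orbit space, with a spin structure on each sheet. We deduce a Delzant correspondence for $4$-plectic manifolds.

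The polytope alone does not determine the action. Uniqueness fails from dimension $12$ on, and $(S^4)^5$ carries infinitely many inequivalent quaternionic toric structures with the same polytope. Over each admissible polytope, exactly one of the actions extends to an action of $(\HH^*)^m$ with linear charts.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The moment image of a compact symplectic toric manifold is a convex polytope, \cite{At,GS}, and by the Theorem of Delzant, \cite{De}, this polytope determines the manifold. The uniqueness has a topological source. Davis and Januszkiewicz, \cite{DJ}, showed that a locally standard torus action over a polytope can be rebuilt from its isotropy groups. Smooth versions for more general orbit spaces are due to Wiemeler, \cite{Wi}, and to Karshon and Kuroki, \cite{KK}. Masuda and Panov, \cite{MP}, proved that local standardness is automatic when the odd cohomology vanishes.

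The search for a quaternionic counterpart of this theory goes back to Scott, \cite{Sc}. Foth, \cite{Fo}, replaced the symplectic form by a closed non-degenerate $4$-form, the torus by
$$G=\Sp(1)^m,$$
and the moment map by a \emph{tri-moment map} with values in $\R^m$. Gentili, Gori and Sarfatti, \cite{GGS}, call \emph{quaternionic toric} a compact connected $4$-plectic $4m$-manifold with an effective generalized Hamiltonian $G$-action whose principal isotropy is discrete. They construct one such manifold for each polytope in a special family, as a first instance of a Delzant correspondence.

On the topological side, Hopkinson, \cite{Ho}, introduced \emph{quoric manifolds}, which are locally standard $G$-manifolds over simple polytopes. According to \cite[Proposition 4.2.10]{Ho}, as recalled in \cite[Section 2.2]{AG}, each of them is equivalent to a canonical model built from the polytope and the isotropy classes; this model is also the basic tool of \cite{GP}. Batakidis and Gkeneralis, \cite{BG}, study the classification of local actions modeled on coordinatewise multiplication in $\HH^m$, by means of a characteristic pair and an Euler class on the orbit space.

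Our aim is to solve the classification problem. The answer differs from the toric one, because there is a new invariant which survives over a contractible orbit space. In particular the statement on the canonical model is false for every $m\ge3$.

\medskip
We first fix the local models, which are regular corners in the sense of \cite{Ho}. Put $[m]=\{1,\dots,m\}$. Let $T$ be a tree with vertices $0,1,\dots,m$, rooted at $0$, and let $\hat l$ denote the parent of $l\in[m]$. We write $V_T$ for $\HH^m$ with the action
$$(g\cdot q)_l=g_l\,q_l\,g_{\hat l}^{-1},\qquad g_0=1 .$$

\begin{definition}
A smooth $G$-manifold of dimension $4m$ is \emph{locally standard} if it is covered by invariant open sets, each equivariantly diffeomorphic to an invariant open subset of some $V_T$.
\end{definition}

\noindent Trees other than the star are needed already for $\HP^2$. As in the toric case, the definition follows from global topological assumptions.

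\begin{theorem}\label{A}
Let $M$ be a closed connected spin manifold of dimension $4m$ with $H^{\rm odd}(M;\Z)=0$. Then every effective smooth action of $G$ on $M$ is locally standard.
\end{theorem}

The orbit space $Q$ of a locally standard action is a manifold with corners. Over the interior of a facet $F$ the stabilizers are conjugate to the diagonal copy of $\Sp(1)$ in a set of factors $\gamma(F)\subseteq[m]$, the \emph{label} of $F$. Take $m$ copies of $Q$, called \emph{sheets}, and glue together along each facet $F$ the sheets indexed by $\gamma(F)$. We call the resulting space $Y$ the \emph{spectral cover} of $Q$. A \emph{twisting} is a principal $\SO(3)$-bundle on $Y$ together with a spin structure on its restriction to each sheet.

\begin{theorem}\label{B}
Every closed connected locally standard manifold $M$ has a twisting $E(M)$, and every twisting over a compact connected labelled manifold with corners arises in this way. Two such manifolds $M,M'$ are equivariantly diffeomorphic (respectively homeomorphic) if and only if there is a label-preserving diffeomorphism (respectively homeomorphism) $h:M/G\to M'/G$ with $h^*E(M')\cong E(M)$.
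\end{theorem}

\noindent Theorems \ref{A} and \ref{B} give complete invariants for the action on any spin quaternionic toric manifold without odd cohomology, whatever its $4$-plectic form.

To obtain a Delzant correspondence we consider \emph{admissible} polytopes, whose facet normals are, up to sign, the indicator vectors of a system of labels. We say that a quaternionic toric manifold is \emph{of Delzant type} if it is locally standard, its orbits are isotropic, and its tri-moment map identifies the labelled orbit space with such a polytope (Definitions \ref{adm} and \ref{delz}).

\begin{theorem}\label{C}
Let $P$ be an admissible polytope with spectral cover $Y_P$.
\begin{enumerate}
\item The quaternionic toric manifolds of Delzant type with polytope $P$, up to isomorphism and deformation of the form, are in bijection with the set of homotopy classes $[Y_P,B\SO(3)]$.
\item The action extends to an action of $(\HH^*)^m$ with linear charts for exactly one of them, the one given by the trivial bundle.
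\end{enumerate}
\end{theorem}

\begin{theorem}\label{D}
Let $\mathcal M(P)$ be the set of classes in Theorem \ref{C}(1).
\begin{enumerate}
\item $\mathcal M(P)$ is a point if $m\le2$, or if $P$ is obtained by cutting the standard simplex parallel to its facets. If $m\le4$ then $\mathcal M(P)=H^2(Y_P;\Z/2)$.
\item For the parallelepiped $C_m=\{0\le \xi_l+\dots+\xi_m\le1,\ l\in[m]\}$,
$$\mathcal M(C_m)=\pi_1(\SO(3))\times\pi_2(\SO(3))\times\dots\times\pi_{m-2}(\SO(3)).$$
\item The manifold $(S^4)^5$ has infinitely many structures of Delzant type with polytope $C_5$, no two of which are equivariantly homeomorphic, even up to an automorphism of $G$.
\item For every finite connected simplicial complex $K$ there is an admissible polytope $P$ such that $[K,\SO(3)]$ injects into $\mathcal M(P)$.
\end{enumerate}
\end{theorem}

Describing an action by a cocycle of orbit-preserving automorphisms is a classical method, used for tori by Haefliger and Salem, \cite{HS}. Davis, \cite{Da}, describes arbitrary smooth actions by systems of bundles over the strata, and Hambleton and Hausmann, \cite{HH}, compare equivariant bundles with their isotropy data. What is new here is that for $\Sp(1)^m$ all the gluing data assemble into one ordinary bundle on an explicit complex. The name of this complex is borrowed from the theory of Higgs bundles.

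Section 2 determines the equivariant diffeomorphisms between local models. In Section 3 we prove Theorem \ref{A}, and in Section 4 Theorem \ref{B}. Section 5 deals with $4$-plectic forms and with the action of $(\HH^*)^m$, and proves Theorem \ref{C}. The examples in the last section prove Theorem \ref{D}.

\section{The local viewpoint}

\noindent For a non-empty $\gamma\subseteq[m]$ let $\Delta_\gamma\cong\Sp(1)$ be the subgroup of $G$ whose elements have equal components in $\gamma$ and trivial components elsewhere. Let $z_\gamma$ be its element of order two; it lies in the centre $Z=\{\pm1\}^m$ of $G$. The normalizer of $\Delta_\gamma$ is
$$N_\gamma=\{a\in G: a_i=\pm a_j \text{ for all } i,j\in\gamma\}.$$

Given a tree $T$, let $D(l)$ consist of $l$ and its descendants. Two of these sets are either nested or disjoint. The element $z_{D(l)}$ acts on $V_T$ by changing the sign of $q_l$ alone. Put
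$$\pi(q)=(|q_1|^2,\dots,|q_m|^2)\in\R^m_+,\qquad s(x)=(\sqrt{x_1},\dots,\sqrt{x_m})\in V_T,$$
where $\R_+=[0,\infty)$. Choosing the $g_l$ successively, starting from the root, we see that the orbit of $s(x)$ is the whole of $\pi^{-1}(x)$, a product of $3$-spheres. The stabilizer of $s(x)$ is
\begin{equation}\label{stab}
G_x=\{g: g_l=g_{\hat l}\text{ whenever }x_l>0\}=\prod_B\Delta_B .
\end{equation}
Here $B$ runs over the components not containing $0$ of the forest obtained from $T$ by deleting the edges $l\hat l$ with $x_l=0$. Equivalently, $G_x$ is generated by the $\Delta_{D(l)}$ with $x_l=0$. We give the facet $\{x_l=0\}$ of $\R^m_+$ the label $D(l)$.

\begin{definition}
A \emph{labelled manifold} is a manifold with corners $Q$, with a set $\gamma(F)\subseteq[m]$ attached to each facet $F$, which is locally diffeomorphic, labels included, to open subsets of orthants $\R^m_+$ labelled by trees. For $U\subseteq Q$ open, $\cA(U)$ is the group of smooth maps $a:U\to G$ such that
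\begin{equation}\label{bdry}
a(F\cap U)\subseteq N_{\gamma(F)}\quad\text{for every facet }F .
\end{equation}
\end{definition}

\noindent A facet is the closure of a connected component of the stratum of codimension one.

For distinct $i,j\in\{0,\dots,m\}$ let $\HH_{ij}$ be $\HH$ with the action $q\mapsto g_iqg_j^{-1}$. Let $S_{ij}$ be the set of $l$ such that $D(l)$ contains exactly one of $i,j$, and $C_{ij}$ the set of $l$ such that $D(l)$ contains both.

\begin{lemma}\label{cov}
Let $U\subseteq\R^m_+$ be open. The formula
$$f(s(x))=u(x)\prod_{l\in S_{ij}}\sqrt{x_l}$$
gives a bijection between the smooth equivariant maps $f:\pi^{-1}(U)\to\HH_{ij}$ and the smooth functions $u:U\to\HH$ which are real on $\{x_l=0\}$ for all $l\in C_{ij}$.
\end{lemma}

\begin{proof}
Restrict $f$ to $\R^m\subset\HH^m$. Equivariance under $z_{D(l)}$ shows that the restriction is odd in the $l$-th variable if $l\in S_{ij}$, and even otherwise. It is therefore the product of the variables in $S_{ij}$ and of a smooth function which is even in each variable. By Whitney's theorem, \cite{Wh}, the latter is a smooth function $u$ of the squares. Let $l\in C_{ij}$ and $x_l=0$. Then $\Delta_{D(l)}$ fixes $s(x)$ and acts on $\HH_{ij}$ by conjugation, so $f(s(x))$ is real. Hence $u$ is real on a dense subset of $\{x_l=0\}$, and so on all of it.

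Conversely, given $u$, we can write $\operatorname{Im}u=b\prod_{l\in C_{ij}}x_l$ with $b$ smooth. Let $w_i=q_iq_{\hat i}\cdots$ be the product of the coordinates along the path from $i$ to the root, with $w_0=1$. Then $w_i(g\cdot q)=g_iw_i(q)$. If $c$ is the vertex where the paths from $i$ and $j$ merge, then $w_i=\alpha w_c$ and $w_j=\beta w_c$ for monomials $\alpha,\beta$. The map
$$f=(\operatorname{Re}u\circ\pi)\,\alpha\bar\beta+w_i\,(b\circ\pi)\,\bar w_j$$
is smooth and equivariant, and has the required value at $s(x)$.
\end{proof}

\begin{proposition}\label{local}
Let $T,T'$ be trees and let $U,U'$ be open subsets of the corresponding labelled orthants. The equivariant diffeomorphisms from $\pi^{-1}(U)\subseteq V_T$ to $\pi^{-1}(U')\subseteq V_{T'}$ are exactly the maps
\begin{equation}\label{form}
f(g\cdot s(x))=g\,a(x)\cdot s(h(x)),
\end{equation}
where $h:U\to U'$ is a label-preserving diffeomorphism and $a\in\cA(U)$. The pair $(h,a)$ is determined by $f$.
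\end{proposition}

\begin{proof}
Throughout the proof $j$ denotes the parent of $i$ in $T'$, while $S_{ij}$ and $C_{ij}$ refer to $T$. Let $h$ be a label-preserving diffeomorphism. The only label of $T'$ which contains exactly one of $i,j$ is that of the facet $\{x'_i=0\}$. So, near any point of $U$, a facet $\{x_l=0\}$ through that point is mapped to $\{x_i'=0\}$ if and only if $l\in S_{ij}$. It follows that
\begin{equation}\label{lambda}
h_i=\lambda_i^2\prod_{l\in S_{ij}}x_l\qquad\text{with $\lambda_i$ smooth and positive.}
\end{equation}

Given $(h,a)$, put $a_0=1$ and $u_i=\lambda_ia_ia_j^{-1}$. By \eqref{bdry}, $u_i$ is real on $\{x_l=0\}$ for $l\in C_{ij}$. Lemma \ref{cov} gives a smooth equivariant map satisfying \eqref{form}. The pair $(h^{-1},a^{-1}\circ h^{-1})$ gives its inverse.

Given $f$, let $u_i$ correspond to its $i$-th component. The induced map $h$ has components $|u_i|^2\prod_{l\in S_{ij}}x_l$, so it is smooth, and the same holds for $h^{-1}$. It preserves labels because $f$ preserves stabilizers. By \eqref{lambda} we have $|u_i|=\lambda_i>0$. Define $a$ recursively by $a_0=1$ and $a_i=\lambda_i^{-1}u_ia_j$. Then $a$ is smooth and \eqref{form} holds.

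Suppose that $x$ lies on a facet with label $\gamma$. Then $\gamma$ is also a label of $T'$, so it spans a connected subtree of $T'$. For each edge $ij$ of this subtree $u_i(x)$ is real, that is, $a_i(x)=\pm a_j(x)$. Thus $a\in\cA(U)$. Finally $a$ is unique, because the action is free over a dense subset of $U$.
\end{proof}

\noindent In particular the orbit space of a locally standard manifold is a labelled manifold.

\section{Towards a classification theorem}

\noindent In this section we prove Theorem \ref{A}, so $M$ is a closed connected spin $4m$-manifold with $H^{\rm odd}(M;\Z)=0$ and an effective $G$-action. The general facts on compact transformation groups that we use can be found in \cite{Br}. The first lemma follows \cite{MP}.

\begin{lemma}\label{smith}
Let $\TT\subset G$ be a maximal torus and let $C\cong(\Z/p)^r$ be a subgroup of $\TT$, with $p$ prime and $r\ge0$. Every component of $M^C$ contains a point fixed by $\TT$.
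\end{lemma}

\begin{proof}
By Poincar\'e duality and universal coefficients $H^*(M;\Z)$ has no torsion, so $H^{\rm odd}(M;\mathbb F_p)=0$. The Smith inequality gives
$$\dim H^*(M^C;\mathbb F_p)\le\dim H^*(M;\mathbb F_p)=\chi(M)=\chi(M^\TT)=\chi(M^C).$$
Hence $H^{\rm odd}(M^C;\mathbb F_p)=0$. Each component of $M^C$ is thus a $\TT$-manifold of positive Euler characteristic, and has a fixed point.
\end{proof}

The dimension count in the next proof appears also in \cite[Section 2.2]{DGG}.

\begin{lemma}\label{fixed}
A point $y$ fixed by a maximal torus is fixed by $G$, and $T_yM\cong V_T$ for some tree $T$.
\end{lemma}

\begin{proof}
Up to the order of the factors, the identity component of $G_y$ is $\Sp(1)^a\times \mathrm U(1)^b$ with $a+b=m$, and it contains $Z$. The slice $W$ at $y$ has dimension $4m-2b=4a+2b$. The group $Z$ fixes the orbit of $y$ pointwise and acts faithfully on $T_yM$, hence faithfully on $W$.

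Split $W$ into real irreducible summands under the identity component of $G_y$. On each of them $Z$ acts by a character. Choose $m$ summands whose characters form a basis of the dual of $Z$. Each has dimension at least $2$. On at least $a$ of them the element $-1$ of one of the first $a$ factors acts as $-1$, and these have dimension at least $4$. Therefore the chosen summands fill $W$, with $a$ of dimension $4$ and $b$ of dimension $2$.

If $b>0$, some $z\in Z$ has a $(-1)$-eigenspace of dimension $2$ in $T_yM$. Both lifts of such an involution to $\mathrm{Spin}(4m)$ have order $4$. But $G$ is simply connected, so its action lifts to the spin structure, and the isotropy representation lifts to $\mathrm{Spin}(4m)$. Hence $b=0$ and $y$ is fixed by $G$.

On each summand one factor of $G$ now acts as left multiplication on $\HH$. The others act on the right through a homomorphism $\Sp(1)^{m-1}\to\Sp(1)$, which is trivial or conjugate to a projection. So the summand is some $\HH_{ij}\cong\HH_{ji}$. The $m$ characters $z\mapsto z_iz_j$ are independent. Thus the $m$ edges $ij$ contain no cycle, and they form a tree on $\{0,\dots,m\}$.
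\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $y\in M$, put $C=Z\cap G_y$, and let $N$ be the component of $M^C$ through $y$. It is $G$-invariant. By the two lemmas it contains a $G$-fixed point, near which $M$ looks like $V_T$ and $N$ like a subspace $\{q_l=0,\ l\in I\}$. Choose a small $x\in\R^m_+$ which vanishes exactly in the positions $I$. Then $L=G_x\cong\Sp(1)^{|I|}$ is a principal isotropy group of $N$. After moving $y$ in its orbit we have $L\subseteq G_y$. Since $C$ fixes $s(x)$,
\begin{equation}\label{centre}
Z\cap G_y=Z\cap L\cong(\Z/2)^{|I|}.
\end{equation}

We claim that $G_y=L$. All involutions of $G$ are central, so \eqref{centre} shows that $G_y$ has rank at most $|I|$. A subalgebra of $\mathfrak{sp}(1)^m$ is a sum of copies of $\mathfrak{sp}(1)$ and $\R$. Hence $\dim G_y\le3|I|$, and $L$ is the identity component of $G_y$. Let $R\subseteq[m]$ be the complement of the union of the sets $B$ in \eqref{stab}. Then $G_y/L$ is a finite subgroup of
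$$N_G(L)/L\cong\Sp(1)^R\times(\Z/2)^k$$
for some $k$. Every involution of this group is represented by an element of $Z$. By \eqref{centre}, $G_y/L$ has odd order.

If $G_y\ne L$, it follows that $G_y$ contains an element $c\in\Sp(1)^R$ of odd prime order. Let $\gamma=\{i:c_i\ne1\}\subseteq R$. The component $N'$ of $M^c$ through $y$ contains a $G$-fixed point, again by the two lemmas. At that point $z_\gamma$ acts non-trivially on a summand $\HH_{ij}$ only if exactly one of $i,j$ lies in $\gamma$, and then $c$ has no non-zero fixed vector in $\HH_{ij}$. So $z_\gamma$ fixes an open subset of $N'$, and hence all of $N'$. Thus $z_\gamma\in G_y\setminus L$, contradicting \eqref{centre}. This proves the claim.

Both $y$ and $s(x)$ now lie in the principal stratum of $N$, whose quotient by $G$ is connected. By the slice theorem the isomorphism type of the slice representation in $M$ is locally constant on this stratum. The orbits of $y$ and $s(x)$ therefore have equivariantly diffeomorphic neighbourhoods.
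\end{proof}

\begin{remark}
The spin assumption cannot be dropped. The standard action of $\mathrm{SU}(2)$ on $\mathbb{CP}^2$ is effective and has an orbit whose stabilizers are circles.
\end{remark}

\section{From bundles to manifolds}

\subsection{The spectral cover}
Let $Q$ be a compact connected labelled manifold. For $x\in Q$ write $i\sim_xj$ if $i=j$ or if some facet through $x$ has both $i$ and $j$ in its label. The labels at $x$ are nested or disjoint, so this is an equivalence relation. The spectral cover is
$$Y=(Q\times[m])/\!\sim\,,\qquad (x,i)\sim(x,j)\iff i\sim_xj .$$
A triangulation of $Q$ compatible with the facets makes $Y$ a finite complex. We write $\varpi:Y\to Q$ for the projection and $\kappa_i:Q\to Y$ for the $i$-th sheet. A twisting consists of a principal $\SO(3)$-bundle $E\to Y$ and of a lift of each $\kappa_i^*E$ to a principal $\Sp(1)$-bundle.

A \emph{manifold over $Q$} is a locally standard manifold $M$ with a label-preserving diffeomorphism $M/G\to Q$. We denote the orbit map by $\pi:M\to Q$. Isomorphisms are the equivariant diffeomorphisms covering the identity of $Q$.

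Cover $M$ by charts $\pi^{-1}(U_\alpha)$. The section $s$ of the local model gives continuous sections $s_\alpha:U_\alpha\to M$, and by Proposition \ref{local}
\begin{equation}\label{cocycle}
s_\alpha=a_{\alpha\beta}\cdot s_\beta,\qquad a_{\alpha\beta}\in\cA(U_\alpha\cap U_\beta),\qquad a_{\alpha\beta}a_{\beta\delta}=a_{\alpha\delta}.
\end{equation}
Let a bar denote the image of an element of $\Sp(1)$ in $\SO(3)$. Condition \eqref{bdry} says precisely that $\bar a_i(x)=\bar a_j(x)$ whenever $i\sim_xj$. An element of $\cA(U)$ is therefore the same as a single map $\varpi^{-1}(U)\to\SO(3)$ with a smooth lift to $\Sp(1)$ on each sheet. So the cocycle \eqref{cocycle} defines a twisting $E(M)$.

\begin{proposition}\label{smooth}
The map $M\mapsto E(M)$ is a bijection from isomorphism classes of manifolds over $Q$ to isomorphism classes of twistings. If $Q$ is contractible, the latter form the set $[Y,B\SO(3)]$.
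\end{proposition}

\begin{proof}
By Proposition \ref{local}, any cocycle with values in $\cA$ on a cover of $Q$ by charts glues the corresponding pieces of local models into a manifold over $Q$. By the same proposition, an isomorphism $f:M\to M'$ is the same as a family $b_\alpha\in\cA(U_\alpha)$ with
\begin{equation}\label{cobound}
f(g\cdot s_\alpha(x))=g\,b_\alpha(x)\cdot s'_\alpha(x),\qquad b_\alpha a'_{\alpha\beta}=a_{\alpha\beta}b_\beta .
\end{equation}
So the manifolds over $Q$ are classified by the \v Cech set $\check H^1(Q;\cA)$.

Call a map on an open subset of $Y$ smooth if it is smooth on each sheet. If $U$ is a small neighbourhood of $x$, then $\varpi^{-1}(U)$ is a disjoint union of small neighbourhoods of the points of $\varpi^{-1}(x)$. This has two consequences. First, every twisting with smooth transition functions is trivial over such sets, so $\check H^1(Q;\cA)$ is the set of smooth twistings up to smooth isomorphism. Second, $Y$ has smooth partitions of unity: pull back a bump function from $Q$ and keep it on one of these neighbourhoods only.

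The usual approximation arguments now apply. A classifying map from $Y$ to a Grassmannian can be approximated by a smooth map, so every bundle has a smooth model. A continuous isomorphism of smooth Euclidean vector bundles can be approximated by a smooth linear isomorphism, whose isometric part is homotopic to the given one. Spin structures are double covers, so they are automatically smooth, and homotopies lift to them. Hence the smooth and the continuous classifications agree.

If $Q$ is contractible, each $\kappa_i^*E$ has a unique spin structure up to isomorphism.
\end{proof}

\noindent For the trivial twisting the $s_\alpha$ can be chosen to agree on overlaps. Then $M$ is the quotient of $G\times Q$ obtained by collapsing the cosets of $G_x$ over each $x$, which is the canonical model.

\subsection{Topological invariance of the twisting}
An equivariant homeomorphism need not have the form \eqref{form} with $a$ continuous up to the boundary. The topological classification therefore requires a separate argument.

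\begin{proposition}\label{top}
Let $M,M'$ be manifolds over $Q,Q'$. A homeomorphism $h:Q\to Q'$ is induced by an equivariant homeomorphism if and only if it maps facets to facets with the same labels and $h^*E(M')\cong E(M)$.
\end{proposition}

\begin{proof}
An equivariant homeomorphism preserves stabilizers, hence facets and labels. In both directions we may thus identify $Q'$ with $Q$ through $h$, so that $E=E(M)$ and $E'=E(M')$ live on the same space $Y$. An isomorphism of twistings is a family of continuous maps $b_\alpha$ satisfying \eqref{bdry} and the second equation in \eqref{cobound}. The first equation then defines an equivariant homeomorphism, because $b_\alpha(x)$ normalizes $G_x$ and $G\times U_\alpha\to\pi^{-1}(U_\alpha)$ is a quotient map.

Conversely, let $f$ be an equivariant homeomorphism. Over the interior $Q^\circ$ the action is free, so \eqref{cobound} defines continuous maps $b_\alpha:U_\alpha\cap Q^\circ\to G$. Regard $E$ and $E'$ as oriented rank $3$ subbundles of $Y\times\R^N$. The $i$-th components of the $b_\alpha$ give an isometry $\kappa_i^*E'\to\kappa_i^*E$ over $Q^\circ$ which respects orientations and spin structures. We extend it by zero on the orthogonal complement, to a map $\Phi_i:Q^\circ\to\operatorname{End}(\R^N)$.

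For a facet $F$, let $F^*$ be the set of points of $F$ which lie on no facet whose label is properly contained in $\gamma(F)$. We claim that
\begin{equation}\label{asym}
\lim_{x\to y}\bigl(\Phi_i(x)-\Phi_j(x)\bigr)=0\qquad\text{for } y\in F^*\text{ and } i,j\in\gamma(F).
\end{equation}
Indeed, let $y\in U_\alpha$ and let $b$ be a limit point of $b_\alpha(x)$ as $x\to y$. Then $f(s_\alpha(y))=b\cdot s'_\alpha(y)$, so $b$ normalizes the common stabilizer $G_y$ of $s_\alpha(y)$ and $s_\alpha'(y)$. Every label at $y$ contains $\gamma(F)$ or is disjoint from it. Hence $g_i=g_j$ for all $g\in G_y$, and this common value ranges over $\Sp(1)$. It follows that $\bar b_i=\bar b_j$. Since $\kappa_i(y)=\kappa_j(y)$, this gives \eqref{asym}.

Fix $\varepsilon>0$. By \eqref{asym}, $F^*$ has an open neighbourhood $W_F$ such that $\|\Phi_i-\Phi_j\|<\varepsilon$ on $W_F\cap Q^\circ$ for $i,j\in\gamma(F)$. Number the facets $F_1,\dots,F_d$ so that the sizes of the labels do not decrease, and fix a compact deformation retract $Q_0\subset Q^\circ$ of $Q$. For each $k$ choose a vector field which points inwards along $F_k$, is tangent to the other facets and vanishes on $Q_0$. Let $r_k$ be its flow for a small positive time, and put $r=r_d\circ\dots\circ r_1$. Then $r(Q)\subset Q^\circ$. Moreover $r_{k-1}\circ\dots\circ r_1(F_k)$ is a compact subset of $F_k^*$. Choosing the times successively small enough, we obtain $r(F)\subset W_F$ for every $F$, with $r$ as close to the identity as we wish.

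The maps $\Phi_i\circ r$ are continuous on all of $Q$, and those with indices $i,j$ differ by less than $\varepsilon$ at $x$ whenever $i\sim_xj$. A partition of unity on $Y$ then gives a continuous $\Phi:Y\to\operatorname{End}(\R^N)$ with $\|\Phi\circ\kappa_i-\Phi_i\circ r\|<\varepsilon$ for all $i$. For $\varepsilon$ small and $r$ close to the identity, $\Phi$ followed by the orthogonal projection to $E$ is a linear isomorphism $E'\to E$. Its isometric part is close to $\Phi_i$ on $\kappa_i(Q_0)$, so it respects orientations and spin structures.
\end{proof}

\noindent Propositions \ref{local}, \ref{smooth} and \ref{top} together prove Theorem \ref{B}.

\section{$4$-plectic forms and the action of $(\HH^*)^m$}

\noindent We recall the terminology of \cite{Fo,GGS}. A closed $4$-form $\psi$ is \emph{$4$-plectic} if $v\mapsto\iota_v\psi$ is injective at every point. An action of $G$ preserving $\psi$ is \emph{generalized Hamiltonian} if $\iota_{\widehat X}\psi$ is exact for all fundamental fields $\widehat X$. This always holds, since $\iota_{[\widehat X,\widehat Y]}\psi=d\iota_{\widehat X}\iota_{\widehat Y}\psi$ and $G$ is semisimple.

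Let $\widehat H_i,\widehat X_i,\widehat Y_i$ be the fundamental fields of the three imaginary units in the $i$-th factor, and write $\iota_i\omega=\omega(\widehat H_i,\widehat X_i,\widehat Y_i,\dots)$. A \emph{tri-moment map} is an invariant map $\sigma:M\to\R^m$ with $d\sigma_i=\iota_i\psi$. The bracket of any two of the three fields is a multiple of the third, so Cartan's formula gives
\begin{equation}\label{cartan}
d\,\iota_i\omega=-\iota_i\,d\omega\qquad\text{for every invariant form }\omega ;
\end{equation}
compare \cite[Section 2]{GGS} and \cite{MS}.

\subsection{Admissible polytopes}
Put $e_\gamma=\sum_{i\in\gamma}e_i\in\R^m$ and $e_0=0$.

\begin{definition}\label{adm}
A simple $m$-dimensional polytope $P\subset\R^m$ is \emph{admissible} if every facet $F$ has an outward normal $\epsilon_Fe_{\gamma(F)}$ with $\epsilon_F=\pm1$, and at every vertex $v$ the labels $\gamma(F)$ are the sets $D(l)$ of a tree $T_v$. We call $F$ \emph{positive} or \emph{negative} according to the sign $\epsilon_F$.
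\end{definition}

The vectors $e_{D(l)}$ form a basis of $\Z^m$, with dual basis $e_l-e_{\hat l}$, so $P$ is a Delzant polytope. Let $\ell_F\ge0$ be the affine function which vanishes on $F$ and has gradient $-\epsilon_Fe_{\gamma(F)}$. For a vertex $v$, let $U_v$ be the complement in $P$ of the facets not containing $v$. Let $F_l$ be the facet through $v$ with label $D(l)$, and let $\epsilon_l$ be its sign. We use $x_l=\sqrt{\ell_{F_l}}$ as coordinates on $U_v$. The point with coordinates $x$ is
\begin{equation}\label{xi}
\xi=v-\sum_l\epsilon_l\,x_l^2\,(e_l-e_{\hat l}).
\end{equation}
These charts are smoothly compatible, and from now on they define the structure of labelled manifold on $P$. The square root is dictated by the flat model, since the tri-moment map of $\HH$ is $-|q|^4/4$.

\begin{definition}\label{delz}
A quaternionic toric manifold $(M,\psi,\sigma)$ is \emph{of Delzant type with polytope $P$} if the action is locally standard, $\psi$ restricts to zero on every orbit, and $\sigma$ induces a label-preserving diffeomorphism $M/G\to P$. Two of them are \emph{equivalent} if an equivariant diffeomorphism identifies the tri-moment maps, and identifies the forms up to a deformation through forms of Delzant type with that tri-moment map.
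\end{definition}

\noindent These are the analogues of three properties shared by all symplectic toric manifolds. Theorem \ref{C}(1) follows from Proposition \ref{smooth} and the next result.

\subsection{The $4$-plectic form}

\begin{proposition}\label{forms}
Let $M$ be a manifold over an admissible polytope $P$. The closed invariant $4$-forms which vanish on the orbits and have $\pi:M\to P\subset\R^m$ as a tri-moment map form a non-empty affine space. All of them are $4$-plectic.
\end{proposition}

\begin{proof}
By Proposition \ref{local} we can cover $M$ by charts in the spaces $V_{T_v}$ for which $|q_l|^2$ is the coordinate $x_l$ above. Let $\theta_l$ be the pull-back of the volume form of $S^3$ by $q_l/|q_l|$. It is closed and invariant, and $x_l^2\theta_l$ is smooth, being the contraction of the volume form of $\HH$ with the Euler field. For an invariant $3$-form $\eta$ put $\langle\eta\rangle=(\iota_1\eta,\dots,\iota_m\eta)$. Then $\langle\theta_l\rangle=e_l-e_{\hat l}$. By \eqref{cartan} and \eqref{xi}, the constant form
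$$\psi_v=\sum_l\epsilon_l\,d(x_l^2\theta_l)$$
has tri-moment map $\pi$. It vanishes on the orbits, so it solves the problem in the chart.

\emph{Existence.} Let $\Omega^k$ be the sheaf on $P$ of invariant $k$-forms on $M$, and let $\Omega_0^3\subset\Omega^3$ consist of the forms whose restriction to every orbit is exact. These sheaves are fine. Let $\cZ$ be the sheaf of closed invariant $4$-forms which vanish on the orbits and are killed by all the $\iota_i$. We claim that
\begin{equation}\label{res}
0\to\R\to\Omega^0\to\Omega^1\to\Omega^2\to\Omega^3_0\to\cZ\to0
\end{equation}
is exact.

An orbit $O$ is a product of $3$-spheres, so $H^1(O)=H^2(O)=H^4(O)=0$, and the $\theta_l$ with $x_l>0$ give a basis of $H^3(O)$. The vectors $\langle\theta_l\rangle$ are independent, and $\langle d\beta\rangle=0$ for invariant $\beta$ by \eqref{cartan}. Hence a closed invariant $3$-form $\eta$ on $O$ is exact if and only if $\langle\eta\rangle=0$. In particular $d\Omega_0^3\subseteq\cZ$. Invariant forms on a tube around $O$ compute $H^*(O)$, which gives exactness at all terms except $\cZ$.

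On such a tube a section of $\cZ$ equals $d\eta$, with $\eta$ invariant and closed on each orbit. Subtracting a constant combination of the $\theta_l$, we make $\eta$ exact on $O$. By \eqref{cartan} the function $\langle\eta\rangle$ is constant, hence zero, and so $\eta\in\Omega^3_0$. This proves the claim.

It follows that $H^1(P;\cZ)=H^5(P;\R)=0$. The local solutions differ on overlaps by sections of $\cZ$, so they can be corrected to a global solution. The global solutions form an affine space over $\cZ(P)$.

\emph{Non-degeneracy.} Let $\psi$ be a solution and let $p=s(x)$ in one of the charts. By \eqref{res}, near the orbit $O$ of $p$ we have $\psi=\psi_v+d\zeta$ with $\zeta\in\Omega^3_0$. Put $J=\{l:x_l>0\}$, and let $K\subseteq T_pM=\HH^m$ be the kernel of $\psi_p$. It is $G_x$-invariant.

Let $l\notin J$. The element $z_{D(l)}\in G_x$ changes the sign of the $l$-th summand alone, and $G_x$ acts irreducibly on that summand. So $K$ either contains it or projects to zero in it. Let $B$ be a small ball centred at $p$ in the $l$-th coordinate. Its boundary lies in one orbit, so $\int_Bd\zeta=0$. Letting $B$ shrink, we see that $\psi_p$ agrees with $\psi_v$ on the $l$-th summand, where it is a volume form. Hence $K\subseteq\HH^J$. The differential of the tri-moment map vanishes on $K$, so \eqref{xi} gives $K\subseteq T_pO$.

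For $l\in J$ let $R_l$ be the Euler field of the $l$-th coordinate, and consider the invariant form
$$\omega_l=(\iota_{R_l}\psi)|_O=\bigl(4\epsilon_lx_l^2\theta_l+\mathcal L_{R_l}\zeta-d\iota_{R_l}\zeta\bigr)\big|_O .$$
The flow of $R_l$ maps orbits to orbits, so $\mathcal L_{R_l}\zeta$ is exact on $O$. Thus $\bigwedge_{l\in J}\omega_l$ is an invariant form of top degree on $O$ with non-zero integral, that is, a volume form. A vector of $K$ lies in the kernel of every $\omega_l$, hence in the kernel of this volume form. So $K=0$.
\end{proof}

\subsection{Extendibility of the action}
The main examples of \cite{GGS} carry an action of $(\HH^*)^m$ with an open dense orbit. We ask when such an action exists with the local form that it has on a smooth toric variety. For $(\mathbb C^*)^m$, the corresponding condition defines the topological toric manifolds of \cite{IFM}.

\begin{definition}
A smooth action of $(\HH^*)^m$ on $M$ has \emph{linear charts} if $M$ is covered by invariant open sets, each equivariantly diffeomorphic to a real linear representation with an open orbit.
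\end{definition}

The convexity of $P$ enters through the following lemma.

\begin{lemma}\label{poly}
An admissible polytope has positive facets $F^1,\dots,F^r$ whose labels partition $[m]$, and such that every positive facet $F$ meets some $F^k$ with $\gamma(F)\subseteq\gamma(F^k)$. The same holds for negative facets.
\end{lemma}

\begin{proof}
Let $F$ be positive, and let $\xi$ maximize $\xi_1+\dots+\xi_m$ on $F$. No point $\xi+te_i$ with $t>0$ lies in $P$, since it would then lie in $F$. So each $i$ belongs to the label of a positive facet through $\xi$. The maximal labels of the positive facets through $\xi$ therefore partition $[m]$, and one of them contains $\gamma(F)$. Let $F^1,\dots,F^r$ be the corresponding facets. Their normals add up to $e_{[m]}$, so their intersection is the face of $P$ on which $\xi_1+\dots+\xi_m$ is maximal. As $P$ is simple, they are exactly the facets containing that face, and so they do not depend on $F$. For negative facets replace $P$ by $-P$.
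\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(2)]
Write $(\HH^*)^m=G\times A$ with $A=(0,\infty)^m$.

\emph{The trivial twisting.} Let $X$ be the toric K\"ahler manifold of $P$; see \cite{Gu}. Its moment map identifies $X/(S^1)^m$ with $P$, so $A$ acts on $P$. Let $z_1,\dots,z_m$ be the affine coordinates of $X$ at $v$. The functions $|z_l|^2$ give a diffeomorphism from $U_v$, with its affine smooth structure, onto $\R^m_+$, and $|z_l|^2/\ell_{F_l}$ is smooth and positive. Hence the $|z_l|$ give a label-preserving diffeomorphism $U_v\to\R_+^m$ for our smooth structure.

With these charts and the trivial cocycle, $M$ is the union of the whole spaces $V_{T_v}$, and $s$ is a global section. Let $t\in A$ act by $g\cdot s(x)\mapsto g\cdot s(t^2x)$. On $V_{T_v}$ this multiplies $q_l$ by $(t_l/t_{\hat l})^{\pm1}$, where $t_0=1$. So the action has linear charts.

\emph{Reduction to a constant cocycle.} Conversely, suppose that the action on $M$ extends with linear charts. The origin of a chart lies over a vertex $v$, and as a $G$-module the chart is $V_{T_v}$. Its summands are pairwise non-isomorphic. By Schur's lemma $t\in A$ acts by
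$$q_l\mapsto\chi_l(t)\,q_l\,u_l(t),$$
where $\chi_l$ is a positive character and $u_l:A\to\Sp(1)$ is a homomorphism, trivial unless $\hat l=0$. The $\chi_l$ are independent, since there is an open orbit. So each $A$-orbit in $P$ is open in the open face containing it, and by connectedness the orbits are the open faces. Consequently the chart is $\pi^{-1}(U_v)$, and every vertex has one.

Let $s_v$ be the section of this chart and $a_{vw}$ the cocycle \eqref{cocycle}. Let $b_v:A\to G$ be the homomorphism whose components in $D(l)$ equal $u_l$, for each $l$ with $\hat l=0$. Then $t\cdot s_v(x)=b_v(t)\cdot s_v(tx)$, and hence
$$a_{vw}(tx)=b_v(t)^{-1}a_{vw}(x)\,b_w(t).$$
Let $F$ be a facet containing $v$ and $w$, and let $x$ be an interior point of $P$. Choose $t$ such that $t^nx$ converges to a point $x_F$ of the relative interior of $F$. By compactness of $G\times G$, the powers $(b_v(t)^n,b_w(t)^n)$ tend to the identity along a subsequence. So $a_{vw}(x)=a_{vw}(x_F)\in N_{\gamma(F)}$.

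Thus all the values of $a_{vw}$ lie in $N_{\gamma(F)}$, for every facet $F$ which meets $U_v\cap U_w$. Fix an interior point $x_0$. The maps $a_{vw}((1-\tau)x+\tau x_0)$, for $\tau\in[0,1]$, are continuous cocycles satisfying \eqref{bdry}. Therefore $E(M)$ is given by the constant cocycle $a_{vw}(x_0)$, which we can write as $c_v^{-1}c_w$ with $c_v\in G$.

\emph{Triviality.} Use the $\bar c_{v,i}$ to trivialize $E(M)$ on the $i$-th sheet. Over a facet $F$ the sheets $i,j\in\gamma(F)$ are then glued by the constant
$$\rho^F_{ij}=\bar c_{v,i}\,\bar c_{v,j}^{\,-1}\in\SO(3),$$
which by \eqref{bdry} does not depend on the vertex $v\in F$. These constants satisfy
\begin{enumerate}
\item[(a)] $\rho^F_{ij}\rho^F_{jk}=\rho^F_{ik}$;
\item[(b)] $\rho^F_{ij}=\rho^{F'}_{ij}$ if $F$ meets $F'$ and both sides are defined.
\end{enumerate}
Any system of constants satisfying (a) and (b) defines a bundle on $Y$, because each non-trivial class of $\sim_x$ is the label of one facet through $x$. A path of such systems defines a bundle on $Y\times[0,1]$.

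By Lemma \ref{poly} there are $\alpha_i,\beta_i\in\SO(3)$ with $\rho_{ij}^F=\alpha_i\alpha_j^{-1}$ for all positive $F$ and $\rho^F_{ij}=\beta_i\beta_j^{-1}$ for all negative $F$. Changing the trivializations of the sheets, we may assume that $\alpha_i=1$ for all $i$. Conditions (a) and (b) then say only that $\beta_i=\beta_j$ for certain pairs $i,j$. The solutions $\beta$ form a product of copies of $\SO(3)$, which is connected and contains the identity. Hence $E(M)$ is trivial.
\end{proof}

\begin{remark}\label{quoric}
For any manifold $M$ over $P$, the set $\varpi^{-1}(U_v)$ deformation retracts radially onto the finite set $\varpi^{-1}(v)$. So the twisting is trivial there, and $\pi^{-1}(U_v)$ is equivariantly diffeomorphic to the whole of $V_{T_v}$. All manifolds over $P$ are thus quoric manifolds in the sense of \cite{Ho,AG}, with the same characteristic functor.
\end{remark}

\section{Quaternionic toric manifolds with the same polytope}

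\noindent We now compute $\mathcal M(P)=[Y_P,B\SO(3)]$ in the four cases of Theorem \ref{D}.

\subsection*{Cut simplices and low dimensions}
Let $P$ be a simple polytope obtained by cutting the standard simplex parallel to its facets. These are the polytopes of the correspondence in \cite{GGS}. The labels at a vertex are either all the singletons, or $[m]$ and $m-1$ singletons, so $P$ is admissible. The sheets are glued only along the facets labelled $[m]$. There are at most two of these, and they are disjoint and convex. So $Y_P$ is homotopy equivalent to a graph, and $\mathcal M(P)$ is a point.

For any admissible $P$, the faces of the sheets make $Y_P$ an $m$-dimensional cell complex whose group of $m$-cochains is $\Z^m$. Over a facet $F$ the sheets in $\gamma(F)$ share an $(m-1)$-cell, and the coboundary of its dual cochain is $\pm e_{\gamma(F)}$. These vectors span $\Z^m$, so $H^m(Y_P)=0$ with any coefficients. Now $B\SO(3)$ is simply connected with $\pi_2=\Z/2$, $\pi_3=0$ and $\pi_4=\Z$. For $m\le4$, obstruction theory shows that
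$$w_2:\mathcal M(P)\to H^2(Y_P;\Z/2)$$
is a bijection. For $m\le2$ the target vanishes. This proves part (1).

\subsection*{Parallelepipeds}
In the coordinates $t_l=\xi_l+\dots+\xi_m$ the polytope $C_m$ is the cube $I^m$, with $I=[0,1]$. The two facets $t_l\in\{0,1\}$ have label $\{l,\dots,m\}$. So $C_m$ is admissible, and every $T_v$ is the path $0,1,\dots,m$. The untwisted manifold is $(\HP^1)^m$, with the action $q_l\mapsto g_lq_lg_{l-1}^{-1}$ and with $t_l=|q_l|^4/(1+|q_l|^4)$.

For $i<m$, the $i$-th sheet meets the union of the later sheets exactly over $\partial(I^i)\times I^{m-i}\simeq S^{i-1}$. This intersection lies in the $(i+1)$-st sheet, which is contractible. Adding the sheets in decreasing order, we find
$$Y_{C_m}\simeq S^1\vee S^2\vee\dots\vee S^{m-1}.$$
This proves part (2). For $m\ge3$ there is a non-trivial bundle. By Theorem \ref{B} and Remark \ref{quoric}, it gives a quoric manifold which is not equivariantly homeomorphic to its canonical model. Since $\mathcal M(C_3)=\Z/2$ and $\mathcal M(C_5)=\Z/2\times\Z$, part (1) shows that $12$ is the first dimension in which uniqueness fails and $20$ the first in which finiteness fails.

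\subsection*{The manifold $(S^4)^5$}
Write $C_5=I^4\times I$. Let $U_0$ be the product of the interior of $I^4$ with $I$, and let $U_1$ be the product of $I^4$ minus its centre with $I$. Let $y:U_0\cap U_1\to S^3=\Sp(1)$ be the radial projection in the first factor. The only facets meeting $U_0$ have label $\{5\}$, so
$$a_{01}=(1,1,1,1,y^n)\in\cA(U_0\cap U_1)$$
for every integer $n\ge0$. Let $M_n$ be the corresponding manifold.

Its twisting is pulled back by the map $Y_{C_5}\to I^4/\partial I^4=S^4$ which projects the fifth sheet and collapses the others. The bundle on $S^4$ has clutching function $\bar y^{\,n}$, and first Pontryagin number $\pm4n$. The map has degree $\pm1$ on the sphere formed by the fourth and fifth sheets over $I^4\times\{1/2\}$. So $p_1(E(M_n))$ is $4n$ times a generator of $H^4(Y_{C_5};\Z)\cong\Z$. By Theorem \ref{B}, no two of the $M_n$ are equivariantly homeomorphic. An automorphism of $G$ is inner up to a permutation of the factors, and a permutation only renumbers the sheets. So the $M_n$ remain distinct when automorphisms are allowed.

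Let us identify the underlying manifold. The map $g\cdot s(x)\mapsto g\,a_{01}(x)\cdot s(x)$ fixes $q_1,\dots,q_4$ and sends $q_5$ to
$$q_5\;g_4\,y^n g_4^{-1},\qquad g_4=\frac{q_4q_3q_2q_1}{|q_4q_3q_2q_1|}.$$
Hence $M_n$ is the $\HP^1$-bundle over $(\HP^1)^4$ with transition function $g_4y^ng_4^{-1}$. The commutator $(g,y)\mapsto gy^ng^{-1}y^{-n}$ factors through $S^3\wedge S^3=S^6$. It represents $n$ times a fixed element of $\pi_6(S^3)$, a group of order $12$, \cite{To}. If $12$ divides $n$, the transition function is therefore homotopic to $y^n$. The bundle is then pulled back from the cube $I^4$, so it is trivial. Thus $M_0,M_{12},M_{24},\dots$ are all diffeomorphic to $(S^4)^5$. Together with Proposition \ref{forms} this proves part (3).

\subsection*{Prisms over the permutohedron}
Let $K$ be a connected simplicial complex with vertex set $[m]$. Changing $K$ within its homotopy type, we may assume that it is not a simplex. Let $\Pi$ be a permutohedron in the hyperplane $\langle e_{[m]},\xi\rangle=0$. It is a simple polytope, given by inequalities $\langle e_S,\xi\rangle\le c_S$ for $\emptyset\ne S\subsetneq[m]$, and its facets $F_S$ meet exactly when the sets $S$ form a chain. Define $P$ by
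$$0\le\langle e_{[m]},\xi\rangle\le\varepsilon,\qquad \langle e_S,\xi\rangle\le c_S\ \ (S\in K),\qquad -\langle e_{[m]\setminus S},\xi\rangle\le c_S\ \ (S\notin K).$$
Its bottom facet is $\Pi$, and for small $\varepsilon>0$ it is combinatorially $\Pi\times I$. The two ends have label $[m]$. The facet $F_S\times I$ has label $\gamma_S=S$ if $S\in K$, and $\gamma_S=[m]\setminus S$ otherwise.

A vertex of $\Pi$ is an ordering $i_1,\dots,i_m$ of $[m]$. Let $r$ be the least index with $\{i_1,\dots,i_r\}\notin K$. The labels at the two corresponding vertices of $P$ are those of the path $i_1,\dots,i_m$ with the root joined to $i_r$. So $P$ is admissible.

Let $Y'$ be obtained from $\Pi\times[m]$ by gluing the sheets in $\gamma_S$ along $F_S$. Then $Y_P$ is $Y'\times I$ with each end collapsed onto $\Pi$, so it is homotopy equivalent to the suspension $\Sigma Y'$. Let $K^*$ be the complex on $[m]$ whose simplices are the vertices and the $\gamma_S$ with $S\notin K$. Let $L$ be the union of $K$ and $K^*$ glued along their vertices only. We claim that $Y'\simeq L$.

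Write $\conv\gamma$ for the simplex spanned by $\gamma$, and consider the polyhedron
$$W=(\Pi\times[m])\cup\bigcup_S(F_S\times\conv\gamma_S)\subset\Pi\times\conv[m].$$
It maps onto $Y'$, with simplices as fibres. It also maps onto $L$, by sending $F_S\times\conv\gamma_S$ to the simplex $\gamma_S$ of $K$ if $S\in K$, and of $K^*$ otherwise. This is well defined: if $F_S$ meets $F_{S'}$ with $S\in K$ and $S'\notin K$, then $S\subset S'$ and the two labels are disjoint.

The fibre over a vertex of $L$ is $\Pi$. The fibre over an interior point of any other simplex $\gamma$ of $K$ is the union of the $F_S$ with $\gamma\subseteq S\in K$. The nerve of this family of convex sets is a cone with apex $\gamma$, so the fibre is contractible. The same holds for $K^*$, with apex $[m]\setminus\gamma$. A surjection of compact polyhedra whose fibres are contractible polyhedra is a homotopy equivalence, \cite{Sm}. Thus $Y'\simeq W\simeq L$.

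Since $K$ is connected, the inclusion $[m]\to K$ is null-homotopic and extends to $K^*$. So $K$ is a retract of $L$, and $\Sigma K$ is a homotopy retract of $Y_P$. Therefore $[K,\SO(3)]=[\Sigma K,B\SO(3)]$ injects into $\mathcal M(P)$. This proves part (4), and completes the proof of Theorem \ref{D}.

\begin{remark}
Our classification is equivariant. We do not know whether two twistings over the same admissible polytope can give manifolds which are not diffeomorphic once the action is forgotten.
\end{remark}

\end{document}
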